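\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amscd}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\wt}[1]{\widetilde{#1}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}
\newtheorem{cor}{Corollary}

\title{Mixed Torelli theorem for singular canonical divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove a generic local Torelli theorem for volume forms with arbitrary zeros and poles on varieties of log general type. It follows that the moduli of any variety of general type with $p_g>0$ are detected by the mixed Hodge structure relative to a general canonical divisor, however singular. We deduce that such an $n$-fold has at most $h^{n-1,1}+P_2-p_g$ moduli. For surfaces we obtain the bound $10\chi+q$, which removes the smoothness hypothesis from a theorem of Catanese.
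\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a smooth projective $n$-fold of general type carrying a non-zero holomorphic $n$-form $\omega$, and let $D$ be the zero set of $\omega$. One may integrate $\omega$ over closed cycles, which leads to the Hodge structure on $H^n(X)$. One may also integrate it over chains with boundary in $D$, which leads to the mixed Hodge structure on $H^n(X,D)$. It has been known since the examples of Kynev, Catanese and Todorov \cite{Kynev,Cat80,Todorov} that the first set of periods need not determine $X$, even locally. Whether the second set does is the local \emph{mixed Torelli problem} for the canonical divisor.

For curves the answer is yes, since relative periods are coordinates on the strata of abelian differentials \cite{Veech}. Usui \cite{Usui} introduced mixed period maps to repair the counterexamples among surfaces, and obtained positive answers for particular surfaces with $p_g=1$ and a smooth canonical curve; see \cite{SSU} for this program. Green \cite{Green} treated smooth divisors of sufficiently high degree. A canonical divisor, however, cannot be chosen at will. Throughout a component of the moduli space it may be reducible, non-reduced, and far from log-canonical.

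The same difficulty appears when one counts moduli. Let $M$ be the dimension of a component of the moduli space of minimal surfaces of general type. Catanese \cite{Cat84,Cat88} proved that
\begin{align*}
M\leq 10\chi+3K^2+18
\end{align*}
in general, and that $M\leq 10\chi+q+1$ if the canonical system contains a smooth curve. To our knowledge the first inequality has remained the best one available with no hypothesis on the canonical curves.

In this paper we answer the local mixed Torelli problem affirmatively at the general point of every family with $p_g>0$, in all dimensions and with no hypothesis on the canonical divisor (theorem \ref{mixed}). For regular surfaces with $p_g=1$ we prove the infinitesimal statement at every point (theorem \ref{pointwise}). As a consequence, the number of moduli of an $n$-fold of general type with $p_g>0$ satisfies
\begin{align*}
M\leq h^{n-1,1}+P_2-p_g,
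\end{align*}
where $P_2=h^0(2K)$. For curves this is Riemann's number $3g-3$. For minimal surfaces with $p_g>0$ we get
\begin{align*}
M\leq 10\chi+q.
\end{align*}
The results in arbitrary dimension come from a Torelli theorem for volume forms whose orders along the boundary are arbitrary rational numbers (theorem \ref{main}). It also applies to projective hypersurfaces with arbitrary singularities. All of our Torelli statements are local, and the two bounds above do not cover the case $p_g=0$.

\section{Preliminaries}
\subsection{Volume forms}
We work over $\C$. A \emph{log pair} $(Y,D)$ is a smooth connected projective variety of dimension $n\geq 1$ with a reduced simple normal crossing divisor $D=\sum D_i$. We write $U=Y\backslash D$.

\begin{defn}\rm
A \emph{volume form} on $(Y,D)$ is a formal root $\omega=\sigma^{1/m}$ of a rational section $\sigma$ of $K_Y^{\otimes m}$ having no zeros or poles on $U$. Two volume forms with the same $m$ are \emph{birational} if some birational map of the underlying varieties pulls one section $\sigma$ back to the other.
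\end{defn}

We define $a_i\in\Q$ by
\begin{align*}
\mathrm{div}(\omega)=\sum (a_i-1)D_i.
\end{align*}
Thus $(Y,\sum(1-a_i)D_i)$ is a Calabi-Yau pair with log discrepancies $a_i$. No restriction is placed on these numbers.

A \emph{family of log pairs} is a smooth projective morphism $f:\cY\rightarrow S$ with connected fibers, over a smooth irreducible variety, together with a relative simple normal crossing divisor $\cD$. It is of \emph{log general type} if $K_{\cY/S}+\cD$ is big over $S$. A volume form on the family is given by a rational section $\sigma$ of $K_{\cY/S}^{\otimes m}$ with no zeros or poles off $\cD$.

\subsection{Periods}\label{periods}
Given such a family, put $L=\OO(-K_{\cY/S}-\cD)$. This line bundle has a flat logarithmic connection $\nabla$ for which $\omega^{-1}$ is horizontal. Explicitly, if $e$ is a local generator of $L$ and $\sigma=g\,e^{-m}$, then $\nabla e=\frac{1}{m}\,d\log g\otimes e$. The residue along $\cD_i$ is $a_i$. We consider the relative de Rham complex
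\begin{align*}
C^\bullet=\Omega^\bullet_{\cY/S}(\log\cD)\otimes L,
\end{align*}
and use the same letter for its restriction to a fiber. Its last term is $C^n=\OO$, and the section $1=\omega\otimes\omega^{-1}$ defines a section $[\omega]$ of $\cH=R^nf_*C^\bullet$. The sheaf $\cH$ is a vector bundle with fibers $\HH^n(Y,C^\bullet)$, and it carries the Gauss-Manin connection \cite{KO}. In a local flat trivialization of $\cH$, the section $[\omega]$ is a map from $S$ to a fixed vector space. This is the \emph{period map} of $\omega$.

We will need the following two cases.

\begin{lem}\label{topology}
$(1)$ If $m=1$ and all $a_i\geq 1$, then $\HH^n(Y,C^\bullet)=H^n_c(U,\C)$, and $[\omega]$ is the class of the holomorphic form $\omega$.

$(2)$ If $U$ is affine and no $a_i$ is an integer, then $\HH^n(Y,C^\bullet)$ has dimension $|\chi(U)|$.
\end{lem}

\begin{proof}
For $b_i\geq 0$, the inclusion $C^\bullet\subset C^\bullet(\sum b_iD_i)$ is a quasi-isomorphism provided $a_i\notin\{1,\ldots,b_i\}$ for all $i$ \cite[\S 2]{EV}. In case $(1)$ we have $C^\bullet=\Omega^\bullet_Y(\log D)(-\sum a_iD_i)$. Taking $b_i=a_i-1$ gives the complex $\Omega_Y^\bullet(\log D)(-D)$, which computes $H^*_c(U)$. In case $(2)$, $C^\bullet$ computes both the ordinary and the compactly supported cohomology of the rank one local system $\ker\nabla$ on $U$ \cite[\S 2]{EV}. Since $U$ is affine, this cohomology is concentrated in degree $n$.
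\end{proof}

In case $(1)$ the Hodge filtration is induced by the truncations of $\Omega^\bullet_Y(\log D)(-D)$. In particular
\begin{align}\label{hodge}
F^nH^n_c(U)=H^0(K_Y),\quad \Gr_F^{n-1}H^n_c(U)=H^1(\Omega_Y^{n-1}(\log D)(-D)).
\end{align}

We now recall how to differentiate $[\omega]$. Pull the family back to a disc $\Delta$ with coordinate $t$, and let $\cA^\bullet=\Omega^\bullet_{\cY_\Delta}(\log\cD)\otimes L$ be the absolute de Rham complex. Since $\Delta$ is Stein, $\HH^n(\cY_\Delta,C^\bullet)$ is the space of sections of $\cH$ over $\Delta$. The operator $\nabla_{\partial/\partial t}$ on this space is the connecting homomorphism of
\begin{align}\label{GM}
0\rightarrow dt\wedge C^{\bullet}[-1]\rightarrow\cA^\bullet\rightarrow C^\bullet\rightarrow 0.
\end{align}
Discarding the terms of degree less than $n$ gives
\begin{align}\label{KS}
0\rightarrow dt\wedge C^{\geq n-1}[-1]\rightarrow\cA^{\geq n}\rightarrow C^n[-n]\rightarrow 0.
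\end{align}
The connecting homomorphism of $(\ref{KS})$ sends $1$ to a class $\kappa\in\HH^n(C^{\geq n-1})$, and $\nabla_{\partial/\partial t}[\omega]$ is the image of $\kappa$ in $\HH^n(C^\bullet)$.

On a single fiber, $C^{\geq n-1}$ is the two-term complex $T_Y(-\log D)\rightarrow\OO_Y$ given by the divergence with respect to $\omega$. So $\HH^n(Y,C^{\geq n-1})$ is the space of first order deformations of $(Y,D,\omega)$, the class $\kappa$ is the Kodaira-Spencer class, and
\begin{align}\label{differential}
\HH^n(Y,C^{\geq n-1})\rightarrow\HH^n(Y,C^\bullet)
\end{align}
is the differential of the period map.

\subsection{Singular boundaries}
The kernel of $(\ref{differential})$ is a quotient of $\HH^{n-1}(Y,C^{\leq n-2})$. If $K_Y+D$ is ample, this group vanishes by the logarithmic Akizuki-Nakano theorem. That disposes of smooth ample canonical divisors. But when $D$ comes from resolving a singular divisor, $K_Y+D$ is only big, and $(\ref{differential})$ need not be injective. For example, moving the center of a blow-up inside the boundary deforms $(Y,D)$ without changing any period.

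Our remedy is to perturb the coefficients of $D$ from $1$ to $1-\varepsilon$. The perturbed pair is Kawamata log-terminal, so it has a canonical model. This allows us to map $C^\bullet$ to a larger de Rham complex, for which the vanishing holds, at the cost of poles along divisors that the canonical model contracts. A deformation with constant periods is then trivialized by a vector field with such poles, and on the canonical model this vector field is holomorphic.

Several ingredients have a history. The description of a Calabi-Yau period map by the divergence complex underlies the Bogomolov-Tian-Todorov theorem; for pairs with coefficients between $0$ and $1$ see \cite{KKP}. For points on a line, theorem \ref{main} is the local injectivity of the period map of Deligne and Mostow \cite{DM}. The idea of splitting a big canonical class into an ample and an effective part, in order to detect Kodaira-Spencer classes by Hodge theory, is due to Viehweg and Zuo \cite{VZ}, and Deng \cite{Deng} proved a generic local Torelli theorem for their Higgs bundles. Those bundles come from auxiliary cyclic covers. Here we need the periods of the given form $\omega$ itself.

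\subsection{Outline}
In section \ref{perturb} we construct the perturbation, first for families in any dimension and then, more precisely, for a single surface. In section \ref{vanishing} we derive the vanishing statements. In section \ref{torelli} we prove the Torelli theorems and the bounds on the number of moduli, and we discuss some examples.

\section{Perturbations of the boundary}\label{perturb}

\begin{prop}\label{model}
Let $(\cY,\cD)\rightarrow S$ be a family of log pairs of log general type. After replacing $S$ by a dense open subset, there exist birational morphisms of projective $S$-varieties
$$\begin{CD}
\cY @<\pi<< \cW @>\rho>> \cX,
\end{CD}$$
a reduced divisor $\cB\subset\cW$, and an effective $\Q$-divisor $N$ supported on $\cB$, with the following properties.

$(1)$ $(\cW,\cB)$ is a family of log pairs, $\pi^{-1}(\cD)\subset\cB$, and $\pi$ is birational on every fiber.

$(2)$ $\cX\rightarrow S$ is flat with normal fibers. The map $\rho$ is an isomorphism over the complement of a closed set $Z$ which has codimension at least $2$ in every fiber.

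$(3)$ $A=\pi^*(K_{\cY/S}+\cD)-N$ is ample over $S$.

$(4)$ The divisor $R=K_{\cW/S}+\cB-\pi^*(K_{\cY/S}+\cD)+\lfloor N\rfloor$ is supported on $\rho^{-1}(Z)$.
\end{prop}

\begin{proof}
We may assume that $S$ is affine and $K_S$ is trivial. Choose a rational number $0<\varepsilon<1$ so that $K_\cY+(1-\varepsilon)\cD$ is still big over $S$. The pair $(\cY,(1-\varepsilon)\cD)$ is Kawamata log-terminal, so by \cite[Theorem 1.2]{BCHM} it has a canonical model $\cX$ over $S$. This means that $\cX$ is normal, that the birational map $\cY\dashrightarrow\cX$ extracts no divisors, and that on any common resolution $\cW$ we have
\begin{align*}
\pi^*(K_\cY+(1-\varepsilon)\cD)=\rho^*H+E.
\end{align*}
Here $H$ is an ample $\Q$-divisor on $\cX$, and $E$ is effective and $\rho$-exceptional.

By Hironaka's theorem we may take $\rho$ to be a sequence of blow-ups with centers of codimension at least $2$. We may also arrange that the union $\cB$ of the exceptional locus of $\rho$ and the proper transform of $\cD$ has simple normal crossings. For such a $\rho$ there is an effective exceptional divisor $G$ such that $-G$ is $\rho$-ample. Every $\pi$-exceptional divisor is $\rho$-exceptional, so $\pi^{-1}(\cD)\subset\cB$. For a small rational $\delta>0$, put
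\begin{align*}
N=\varepsilon\,\pi^*\cD+E+\delta G.
\end{align*}
Then $A=\rho^*H-\delta G$ is ample, which proves $(3)$.

Let $Z$ be the image of the exceptional locus of $\rho$, and let $\Gamma\subset\cW$ be a prime divisor which is not $\rho$-exceptional. At the generic point of $\Gamma$ the map $\pi$ is an isomorphism, $\cB$ agrees with $\pi^*\cD$, and the coefficient of $N$ is $0$ or $\varepsilon$. So $\Gamma$ does not occur in $R$, which proves $(4)$. The remaining assertions in $(1)$ and $(2)$ hold after shrinking $S$, by generic smoothness, flatness and normality.
\end{proof}

For canonical curves on surfaces no change of model is needed, and the perturbation can be written down. It is the bark of the boundary, in the sense of Fujita \cite{Fujita}. Let $X$ be a minimal surface of general type, let $0\neq\omega\in H^0(K_X)$, and let $p:Y\rightarrow X$ be the minimal log resolution of the zero set of $\omega$. Let $D$ be the reduced preimage of this zero set. It is connected, and it is the support of the effective divisor $\mathrm{div}(p^*\omega)\in|K_Y|$.

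\begin{prop}\label{bark}
There is an effective $\Q$-divisor $N$ supported on $D$, with $\lfloor N\rfloor=0$, such that $P=K_Y+D-N$ is nef and big.
\end{prop}

\begin{proof}
The class $p^*K_X$ is nef and is represented by an effective divisor supported on $D$. For any effective $\Q$-divisor $D'$ we have $(K_Y+D')\cdot p^*K_X\geq K_X^2>0$. Hence
\begin{align}\label{positive}
(K_Y+D')\cdot D_i>0\quad\text{for some }i.
\end{align}
For a component $\Gamma$ of $D$, let $g$ be its genus and $\beta=\Gamma\cdot(D-\Gamma)$, so that $(K_Y+D)\cdot\Gamma=2g-2+\beta$. By $(\ref{positive})$, $D$ is not a chain of rational curves.

A \emph{twig} is a maximal chain $T_1,\ldots,T_r$ of rational components with $\beta(T_1)=1$ and $\beta(T_j)=2$ for $j>1$. It is attached, at $T_r$, to a component with $g\geq 1$ or $\beta\geq 3$. Each $T_j$ has negative self-intersection, since $Y$ is not uniruled. If $T_j^2=-1$, then $T_j$ is $p$-exceptional and its contraction would give a smaller log resolution. Thus $T_j^2\leq -2$.

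Write $d(\cdot)$ for the determinant of minus the intersection matrix of a chain, with $d(\emptyset)=1$. Give $T_j$ the coefficient $d(T_{j+1},\ldots,T_r)/d(T_1,\ldots,T_r)$, and let $N$ be the sum over all twigs. These coefficients lie strictly between $0$ and $1$, and that of $T_r$ is at most $1/2$. They satisfy $N\cdot T_1=-1$ and $N\cdot T_j=0$ for $j>1$. So $P\cdot T_j=0$ for all $j$.

If $\Gamma\subset D$ lies in no twig and $\tau\leq\beta$ twigs are attached to it, then
\begin{align*}
P\cdot\Gamma\geq 2g-2+\beta-\tau/2.
\end{align*}
When $g=0$, either $\beta\geq 3$, or $\beta=2$ and $\tau=0$. The right side is therefore non-negative unless $g=0$ and $\beta=\tau=3$. In that case $D$ consists of $\Gamma$ and its three twigs, and $(\ref{positive})$ with $D'=D-N$ forces $P\cdot\Gamma>0$. Finally, $P$ is represented by an effective divisor supported on $D$, so it is non-negative on all other curves. It is big because $K_Y$ is big and $D-N$ is effective.
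\end{proof}

\section{Vanishing theorems}\label{vanishing}
We use the following form of the Akizuki-Nakano theorem. It belongs to the theory of Esnault and Viehweg \cite{EV}, and is stated and proven in this form in \cite{AMPW}.

\begin{thm}\label{AN}
Let $(W,B)$ be a log pair of dimension $n$, and let $A$ be an ample $\Q$-divisor whose fractional part is supported on $B$. Then
\begin{align*}
H^j(W,\Omega^k_W(\log B)(-\lceil A\rceil))=0\quad\text{for }j+k<n.
\end{align*}
\end{thm}

Now let $\omega$ be a volume form on a family as in proposition \ref{model}, and put
\begin{align*}
\wt{L}=\pi^*L\otimes\OO(\lfloor N\rfloor)=\OO(-\lceil A\rceil),\qquad \wt{C}^\bullet=\Omega^\bullet_{\cW/S}(\log\cB)\otimes\wt{L}.
\end{align*}
As $\lfloor N\rfloor$ is supported on $\cB$, the connection on $\pi^*L$ induces a logarithmic connection on $\wt{L}$. As $\lfloor N\rfloor$ is effective and $\pi^{-1}(\cD)\subset\cB$, pulling back forms gives a morphism of complexes $C^\bullet\rightarrow\pi_*\wt{C}^\bullet$. Over a disc the same holds for the absolute complexes, so we obtain morphisms from $(\ref{GM})$ and $(\ref{KS})$ to their analogues on $\cW$. Note that $\wt{C}^n=\OO(R)$, and that $1\in C^n$ maps to the canonical section of $\OO(R)$.

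\begin{cor}\label{injective}
$(1)$ For any holomorphic map from a disc $\Delta$ to $S$, the natural map $\HH^n(\cW_\Delta,\wt{C}^{\geq n-1})\rightarrow\HH^n(\cW_\Delta,\wt{C}^\bullet)$ is injective.

$(2)$ The section $[\omega]$ of $\cH$ vanishes nowhere on $S$.
\end{cor}

\begin{proof}
By theorem \ref{AN}, $H^j(\wt{C}^k)=0$ on every fiber when $j+k<n$. The corresponding direct images on $\Delta$ vanish by Grauert's theorem. Since $\Delta$ is Stein, $H^j(\cW_\Delta,\wt{C}^k)=0$ for $j+k<n$. Hence $\HH^{n-1}(\cW_\Delta,\wt{C}^{\leq n-2})=0$, which gives $(1)$. Likewise $\HH^{n-1}(\wt{C}^{\leq n-1})=0$ on a fiber, so $H^0(\wt{C}^n)$ injects into $\HH^n(\wt{C}^\bullet)$. The image of $[\omega]$ in the latter group is therefore non-zero.
\end{proof}

\begin{cor}\label{surface injective}
For $(Y,D,p^*\omega)$ as in proposition \ref{bark}, the map $(\ref{differential})$ is injective.
\end{cor}

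\begin{proof}
The kernel is a quotient of $H^1(Y,C^0)=H^1(Y,\OO(-K_Y-D))$. Since $K_Y+D=\lceil P\rceil$, this group is zero by Kawamata-Viehweg vanishing.
\end{proof}

\section{Torelli theorems and the number of moduli}\label{torelli}
We can now prove the Torelli theorem for volume forms.

\begin{thm}\label{main}
Let $\omega$ be a volume form on a family $(\cY,\cD)\rightarrow S$ of log general type, and let $S^o\subset S$ be the dense open set given by proposition \ref{model}. If the period map is constant along a holomorphic disc $\Delta\rightarrow S^o$, then the volume forms $\omega_t$, $t\in\Delta$, are all birational to one another.

In particular, if each birational class of volume forms occurs for at most countably many points of $S$, then the period map is an immersion on a dense Zariski open subset of $S$.
\end{thm}

\begin{proof}
Let $\wt{\cA}^\bullet=\Omega^\bullet_{\cW_\Delta}(\log\cB)\otimes\wt{L}$, and let $\wt{\kappa}\in\HH^n(\cW_\Delta,\wt{C}^{\geq n-1})$ be the image of the class $\kappa$ of section \ref{periods}. The image of $\wt{\kappa}$ in $\HH^n(\cW_\Delta,\wt{C}^\bullet)$ is the pull-back of $\nabla_{\partial/\partial t}[\omega]=0$. By corollary \ref{injective}, $\wt{\kappa}=0$. The long exact sequence of $(\ref{KS})$ on $\cW_\Delta$ then shows that the canonical section of $\wt{C}^n$ lifts to
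\begin{align*}
\HH^n(\cW_\Delta,\wt{\cA}^{\geq n})=\ker\big(\nabla:H^0(\wt{\cA}^n)\rightarrow H^0(\wt{\cA}^{n+1})\big).
\end{align*}
Off $\cB$, write this lift locally as $\eta\otimes\omega^{-1}$. Then $\eta$ is a closed holomorphic $n$-form on the total space which restricts to $\omega_t$ on each fiber.

Contraction with $(dt\wedge\omega)\otimes\omega^{-1}$ gives an isomorphism
\begin{align*}
T_{\cW_\Delta}(-\log\cB)\otimes\OO(R)\cong\wt{\cA}^n.
\end{align*}
Let $\theta$ correspond to our lift, so that $\iota_\theta(dt\wedge\omega)=\eta$. Restricting this equation to the fibers gives $dt(\theta)=1$. We also have $\iota_\theta\eta=0$ and $d\eta=0$, so the Lie derivative of $\eta$ along $\theta$ vanishes. Thus the flow of $\theta$ carries fibers to fibers and, off $\cB$, preserves the forms $\omega_t$.

The poles of $\theta$ lie on $R$. By proposition \ref{model}, $\theta$ is therefore a holomorphic vector field on $\cX_\Delta\backslash Z$. The space $\cX_\Delta$ is flat over $\Delta$ with normal fibers, so it is normal, and $Z$ has codimension at least $2$ in it. Hence $\theta$ extends to a derivation of $\OO_{\cX_\Delta}$. A derivation of the structure sheaf of a complex space has a local flow \cite{Kaup}. Since $\cX_\Delta$ is proper over $\Delta$, this flow gives biholomorphisms $\cX_t\rightarrow\cX_{t'}$ for $t'$ close to $t$. They are algebraic, as the fibers are projective. They pull $\sigma_{t'}$ back to $\sigma_t$ on a non-empty open set, and hence everywhere. Since $\cX_t$ is birational to $\cY_t$ and $\Delta$ is connected, the first assertion follows.

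The differential of the period map is the algebraic bundle map $T_S\rightarrow\cH$, $v\mapsto\nabla_v[\omega]$. It has constant rank on a dense Zariski open subset of $S^o$. If it had a kernel there, some fiber of the period map would contain an embedded disc. This would give uncountably many points with birational volume forms.
\end{proof}

\subsection{The mixed Torelli theorem}
Call a smooth projective family of varieties over a smooth irreducible base $T$ \emph{effective} if each birational class occurs for at most countably many points of $T$. Suppose that the fibers $X$ have dimension $n$, are of general type, and have $p_g>0$. Let $S\rightarrow T$ be the vector bundle with fibers $H^0(K_X)$, with the zero section removed. For $(X,\omega)\in S$, let $D_\omega\subset X$ be the zero set of $\omega$.

Take a log resolution of the universal zero divisor which is an isomorphism away from that divisor. Over a dense open subset of $S$ it is a family of log pairs $(\cY,\cD)$ with $U=X\backslash D_\omega$. There the groups $H^n(X,D_\omega)=H^n_c(U)$ form a variation of mixed Hodge structure.

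\begin{thm}\label{mixed}
Let $X$ vary in an effective family of varieties of general type with $p_g>0$, and let $(X,\omega)$ be a general point of $S$. A tangent vector $v$ to $S$ at this point satisfies
\begin{align*}
\nabla_v[\omega]=0\quad\text{in }\Gr_F^{n-1}H^n(X,D_\omega)
\end{align*}
if and only if its image in the tangent space of $T$ is zero.

Consequently, the mixed Hodge structure of $(X,D_\omega)$ varies to first order whenever $X$ does. If $p_g=1$, the mixed period map is an immersion at the general point of $T$.
\end{thm}

\begin{proof}
The family $(\cY,\cD)$ is of log general type, and $\omega$ is a volume form on it with $m=1$ and all $a_i\geq 2$. A variety of general type has only finitely many birational automorphisms. Since the family over $T$ is effective, each birational class of volume forms occurs at most countably often in $S$. By theorem \ref{main} and lemma \ref{topology}, the map
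\begin{align}\label{immersion}
v\mapsto\nabla_v[\omega]\in H^n(X,D_\omega)
\end{align}
is injective at a general point. It factors through $\HH^n(Y,C^{\geq n-1})$, so its image lies in $F^{n-1}$.

Now let $v$ be the tangent vector to a path $\omega+t\xi$ with $X$ fixed, where $\xi\in H^0(K_X)$. Regard $\omega+t\xi$ as an $n$-form on the total space $X\times\Delta$. Its coefficients vanish along the universal zero divisor, so it pulls back to a section of $\Omega^n_{\cY_\Delta}(\log\cD)(-\cD)$. Its exterior derivative is $dt\wedge\xi$. Therefore $\nabla_v[\omega]=[\xi]$. By $(\ref{hodge})$, the map $(\ref{immersion})$ sends the tangent space of the fiber of $S\rightarrow T$ isomorphically onto $F^n$. As $(\ref{immersion})$ is injective, no other vector is sent into $F^n$.

The last two assertions follow because $[\omega]\in F^n$, and because $D_\omega$ depends only on $X$ when $p_g=1$.
\end{proof}

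For the class of surfaces in which the classical counterexamples lie, no genericity is needed, and obstructed deformations are detected as well.

\begin{thm}\label{pointwise}
Let $X$ be a minimal surface of general type with $p_g=1$ and $q=0$. Let $(Y,D)$ be the minimal log resolution of its canonical curve. Then the infinitesimal mixed period map
\begin{align*}
H^1(Y,T_Y(-\log D))\rightarrow\mathrm{Hom}\big(H^0(K_Y),H^1(\Omega_Y^1(\log D)(-D))\big)
\end{align*}
is injective.
\end{thm}

\begin{proof}
Let $\omega$ span $H^0(K_Y)$, and let $\zeta\in H^1(T_Y(-\log D))=H^1(C^1)$. Since $H^1(C^2)=H^1(\OO_Y)=0$, we can lift $\zeta$ to a class $x\in\HH^2(C^{\geq 1})$. The image of $x$ in $H^2_c(U)$ lies in $F^1$, and its class in $\Gr_F^1$ is the contraction of $\zeta$ with $\omega$. If this contraction vanishes, the image of $x$ lies in $F^2=\C[\omega]$. It is then also the image of a constant $c\in H^0(C^2)$. By corollary \ref{surface injective}, $x$ is the class of $c$. So $\zeta=0$.
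\end{proof}

\subsection{Closed formulas for the bounds}
Theorem \ref{mixed} bounds $\dim T$ by a mixed Hodge number of $(X,D_\omega)$. We now bound this number in terms of $X$ alone.

\begin{thm}\label{bound}
Let $X$ be the general member of an effective family, over $T$, of $n$-folds of general type with $p_g>0$. Then
\begin{align*}
\dim T\leq h^{n-1,1}(X)+P_2(X)-p_g(X).
\end{align*}
If $n=2$, the inequality is strict.
\end{thm}

\begin{proof}
Let $\omega$ be general, let $\Gamma=\mathrm{div}(\omega)$ with its multiplicities, and let $\wt{\Gamma}_i$ be resolutions of its components. By theorem \ref{mixed}, $\dim T$ is at most the dimension of $\Gr_F^{n-1}H^n(X,D_\omega)$. Applying the exact functor $\Gr_F^{n-1}$ to the cohomology sequence of the pair gives
\begin{align*}
H^{n-1,0}(X)\xrightarrow{\ \alpha\ }\Gr_F^{n-1}H^{n-1}(D_\omega)&\rightarrow\Gr_F^{n-1}H^n(X,D_\omega)\\
&\rightarrow H^{n-1,1}(X)\xrightarrow{\ \gamma\ }\Gr_F^{n-1}H^n(D_\omega).
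\end{align*}

Since $D_\omega$ is compact, its $(n-1)$st cohomology has weights at most $n-1$, and the top weight part injects into $\bigoplus H^{n-1}(\wt{\Gamma}_i)$ \cite[\S 8.2]{Deligne}. So the second term of the sequence injects into $\bigoplus H^0(K_{\wt{\Gamma}_i})$. By the trace map, this space injects into the sections of the dualizing sheaf $K_X(D_\omega)/K_X$ of $D_\omega$. That sheaf is contained in $K_X(\Gamma)/K_X$, and $K_X(\Gamma)\cong 2K_X$. Therefore
\begin{align*}
\dim\Gr_F^{n-1}H^{n-1}(D_\omega)\leq P_2-p_g+h^1(K_X)=P_2-p_g+h^{n-1,0}.
\end{align*}

Next, $\alpha$ is injective. Let $\varphi\neq 0$ be a holomorphic $(n-1)$-form, and consider the closed semipositive form $\Theta=i^{(n-1)^2}\varphi\wedge\overline{\varphi}$. The big class $K_X$ is the sum of an ample and an effective $\Q$-divisor. The first pairs positively with $\Theta$ and the second non-negatively. So $\int_\Gamma\Theta>0$, and $\varphi$ is non-zero on some $\wt{\Gamma}_i$.

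Combining these facts, we get
\begin{align*}
\dim T\leq P_2-p_g+h^{n-1,1}-\mathrm{rk}\,\gamma.
\end{align*}
If $n=2$, then $\gamma$ is non-zero on an ample class.
\end{proof}

\begin{cor}\label{surfaces}
Every irreducible component of the moduli space of minimal surfaces of general type with $p_g>0$ has dimension at most $10\chi+q$.
\end{cor}

\begin{proof}
Such a component is dominated by the base $T$ of a family of canonical models, with $T$ mapping quasi-finitely to the moduli space. After shrinking $T$ we may assume that it is smooth and that the family has a simultaneous minimal resolution. The resulting family is effective, because birational minimal surfaces of general type are isomorphic. Noether's formula gives $h^{1,1}=10\chi-K^2+2q$. Also $P_2=K^2+\chi$ and $\chi-p_g=1-q$. The strict inequality of theorem \ref{bound} now reads $\dim T<10\chi+q+1$.
\end{proof}

\subsection{Examples}
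For a curve of genus $g\geq 2$ we have $h^{0,1}=p_g=g$ and $P_2=3g-3$, so theorem \ref{bound} is an equality for the moduli of curves. Surfaces with $K^2=p_g=1$ have $18$ moduli \cite{Cat80}, and corollary \ref{surfaces} gives $20$. Theorem \ref{pointwise} applies to all of these surfaces and to all of those in \cite{Todorov}, whatever the singularities of the canonical curve.

When $\omega$ is multivalued, theorem \ref{main} gives a purely topological bound.

\begin{cor}\label{euler}
Let $\omega$ be a volume form on a family of log general type over $S$. Assume that the open fibers $U$ are affine and that no $a_i$ is an integer. Assume also that each $\omega_s$ is birational to a constant multiple of $\omega_{s'}$ for at most countably many $s'$. Then
\begin{align*}
\dim S\leq|\chi(U)|-1.
\end{align*}
\end{cor}

\begin{proof}
By corollary \ref{injective} and lemma \ref{topology}, the period map on $S^o$ induces local maps to a projective space of dimension $|\chi(U)|-1$. Suppose that one of them is constant along an embedded disc, so that the period of $\omega_t$ is $c(t)$ times a fixed vector, with $c(t)\neq 0$. Apply theorem \ref{main} to the family over $S\times\C^*$ obtained by rescaling $\omega$. The model in proposition \ref{model} does not depend on the form, so we may use the open set $S^o\times\C^*$. We find that the forms $c(t)^{-1}\omega_t$ are all birational, contrary to the hypothesis.
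\end{proof}

Infinitesimal Torelli theorems for singular hypersurfaces have been proven for nodes and for simple singularities, under further conditions \cite{Wang,EM}. With twisted periods in place of the usual ones, the singularities can be arbitrary. Recall that the \emph{polar degree} $\mathrm{pol}(V)$ of a hypersurface $V=\{F=0\}\subset\Proj^n$ is the degree of the gradient map of $F$.

\begin{cor}
Let $V_t\subset\Proj^n$, $n\geq 2$, be a family of irreducible hypersurfaces over an irreducible variety $T$. Assume that their resolutions have $p_g>0$, and that each birational class occurs at most countably often. Then $\dim T\leq\mathrm{pol}(V_t)-1$ for general $t$.
\end{cor}

\begin{proof}
Let $d$ be the degree. After shrinking $T$, choose equations $F_t$, a simultaneous log resolution $Y\rightarrow\Proj^n$ of the $V_t$, and a hyperplane $H=\{\ell=0\}$ whose preimage is transverse to all of its strata. Let $D$ be the reduced preimage of $V_t\cup H$. Then $U=\Proj^n\backslash(V_t\cup H)$ is affine, and $|\chi(U)|=\mathrm{pol}(V_t)$ by \cite{DP}. Put
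\begin{align*}
\omega_t=F_t^{\lambda}\,\ell^{-d\lambda-n-1}\sum_j(-1)^jx_j\,dx_0\wedge\cdots\wedge\widehat{dx_j}\wedge\cdots\wedge dx_n.
\end{align*}
Each $a_i$ is an integer plus a non-zero integer multiple of $\lambda$. So none of them is an integer if $1/\lambda$ is a large prime.

Let $\wt{V}\subset Y$ be the proper transform of $V_t$. Since $H^1(K_Y)=0$, a holomorphic top form on $\wt{V}$ lifts to a section of $K_Y+\wt{V}$. Thus $K_Y+D$ is the sum of an effective divisor and the pull-back of $H$, and it is big.

Finally, suppose that a birational map of $\Proj^n$ identifies $\omega_t$ with a multiple of $\omega_{t'}$. It cannot contract $V_t$, since contracted divisors are ruled. It therefore sends $V_t$ birationally onto a component of $\mathrm{div}(\omega_{t'})$. This component is not $H$, so it is $V_{t'}$. Corollary \ref{euler} now applies.
\end{proof}

\begin{rmk}\rm
Theorem \ref{main} also applies to roots of pluricanonical forms on varieties with $p_g=0$. The bound it gives then involves the twisted cohomology of the complement of a pluricanonical divisor, and we have not obtained an analogue of corollary \ref{surfaces} in that case. Nor do we claim that the bound $10\chi+q$ is sharp.
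\end{rmk}

\begin{thebibliography}{99}

\bibitem{AMPW} D. Arapura, K. Matsuki, D. Patel, J. W{\l}odarczyk, \emph{A Kawamata-Viehweg type formulation of the logarithmic Akizuki-Nakano vanishing theorem}, Math. Z. \textbf{303} (2023).

\bibitem{BCHM} C. Birkar, P. Cascini, C. Hacon, J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem{Cat80} F. Catanese, \emph{The moduli and the global period mapping of surfaces with $K^2=p_g=1$: a counterexample to the global Torelli problem}, Compositio Math. \textbf{41} (1980).

\bibitem{Cat84} F. Catanese, \emph{On the moduli spaces of surfaces of general type}, J. Differential Geom. \textbf{19} (1984).

\bibitem{Cat88} F. Catanese, \emph{Moduli of algebraic surfaces}, in Theory of Moduli, Lecture Notes in Math. \textbf{1337}, Springer, 1988.

\bibitem{Deligne} P. Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES \textbf{44} (1974).

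\bibitem{DM} P. Deligne, G. D. Mostow, \emph{Monodromy of hypergeometric functions and non-lattice integral monodromy}, Publ. Math. IH\'ES \textbf{63} (1986).

\bibitem{Deng} Y. Deng, \emph{On the hyperbolicity of base spaces for maximally variational families of smooth projective varieties}, J. Eur. Math. Soc. \textbf{24} (2022).

\bibitem{DP} A. Dimca, S. Papadima, \emph{Hypersurface complements, Milnor fibers and higher homotopy groups of arrangements}, Ann. of Math. \textbf{158} (2003).

\bibitem{EV} H. Esnault, E. Viehweg, \emph{Lectures on Vanishing Theorems}, DMV Seminar \textbf{20}, Birkh\"auser, 1992.

\bibitem{EM} P. Eyssidieux, D. M\'egy, \emph{Sur l'application des p\'eriodes d'une variation de structure de Hodge attach\'ee aux familles d'hypersurfaces \`a singularit\'es simples}, arXiv:1305.3780.

\bibitem{Fujita} T. Fujita, \emph{On the topology of non-complete algebraic surfaces}, J. Fac. Sci. Univ. Tokyo \textbf{29} (1982).

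\bibitem{Green} M. Green, \emph{The period map for hypersurface sections of high degree of an arbitrary variety}, Compositio Math. \textbf{55} (1985).

\bibitem{KO} N. Katz, T. Oda, \emph{On the differentiation of de Rham cohomology classes with respect to parameters}, J. Math. Kyoto Univ. \textbf{8} (1968).

\bibitem{KKP} L. Katzarkov, M. Kontsevich, T. Pantev, \emph{Hodge theoretic aspects of mirror symmetry}, Proc. Sympos. Pure Math. \textbf{78} (2008).

\bibitem{Kaup} W. Kaup, \emph{Infinitesimale Transformationsgruppen komplexer R\"aume}, Math. Ann. \textbf{160} (1965).

\bibitem{Kynev} V. Kynev, \emph{An example of a simply connected surface of general type for which the local Torelli theorem does not hold}, C. R. Acad. Bulgare Sci. \textbf{30} (1977).

\bibitem{SSU} M.-H. Saito, Y. Shimizu, S. Usui, \emph{Variation of mixed Hodge structure and the Torelli problem}, Adv. Stud. Pure Math. \textbf{10} (1987).

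\bibitem{Todorov} A. Todorov, \emph{A construction of surfaces with $p_g=1$, $q=0$ and $2\leq (K^2)\leq 8$. Counterexamples of the global Torelli theorem}, Invent. Math. \textbf{63} (1981).

\bibitem{Usui} S. Usui, \emph{Variation of mixed Hodge structures arising from family of logarithmic deformations}, Ann. Sci. \'Ecole Norm. Sup. \textbf{16} (1983).

\bibitem{Veech} W. Veech, \emph{Flat surfaces}, Amer. J. Math. \textbf{115} (1993).

\bibitem{VZ} E. Viehweg, K. Zuo, \emph{On the Brody hyperbolicity of moduli spaces for canonically polarized manifolds}, Duke Math. J. \textbf{118} (2003).

\bibitem{Wang} Z. Wang, \emph{On deformations of nodal hypersurfaces}, arXiv:1703.03324.

\end{thebibliography}

\end{document}
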